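\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\widetilde N}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Central Limit Theorem and the Covariance Formulas for Planar Iteration Stable Tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schreiber and Th\"ale proved that the rescaled edge length and edge count of a planar STIT tessellation converge jointly to the process $(\xi,t\xi)$ with Gaussian $\xi$. We derive this theorem directly from the cell division rule. The main step is an explicit bound on the characteristic function of the length, which comes from an elementary inequality for segments crossing an edge. It needs no mixing property, ergodic theorem or martingale limit theorem, and it does not assume stationarity. We also obtain their variance, vertex covariance and cross-covariance formulas from a single isometry, and we identify terms that have to be added for some non-stationary driving measures.
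\end{abstract}

\section{Introduction}

The iteration stable (STIT) tessellations of Nagel and Wei\ss\ \cite{NW} are generated by repeated random division of cells. Their planar fluctuation theory was developed by Schreiber and Th\"ale in \cite{ST}. Theorems 1--3 of that paper give the second-order structure of edges and vertices, and later work such as \cite{BKMT} takes these formulas as its starting point. The paper culminates in Theorem 4, a functional central limit theorem for the edge length and edge count in growing windows. Our main purpose is to give a simpler proof of that theorem, for every translation invariant driving measure and every convex window.

In \cite{ST} the asymptotic normality of the length is imported from \cite{STlong}, whose relevant part was published as \cite{STlimit}. The argument there is the only one we know of. It establishes a law of large numbers for the predictable quadratic variation, using typical cells, the mixing theorem of Lachi\`eze-Rey \cite{LR} and the ergodic theorem. It then changes time logarithmically and applies a functional limit theorem for martingales. This also yields a Brownian limit on the logarithmic time scale, which we neither need nor reprove.

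We follow instead the variance that remains to be produced before a fixed terminal time. This quantity is an explicit integral over the segments which the tessellation has not yet cut. A new edge lowers it by at most twice the size of the edge times the size of the window. One Taylor expansion then shows that the length is nearly Gaussian whenever its standard deviation is large compared with the size of the window. In a window dilated by $R$ these two quantities have orders $R\sqrt{\log R}$ and $R$.

Several ingredients are borrowed. Replacing the future of a sum by a Gaussian variable with the remaining variance is Lindeberg's idea \cite{Li}; see Bolthausen \cite{Bo} for martingales. The segment measure $\mu$, the identities (\ref{drift}) and (\ref{driftV}), and the comparison of the edge count with the integrated length are from \cite{ST}. The computation of the length variance follows \cite{STsecond}. We prove all these facts about the tessellation below. What we add is the crossing inequality (\ref{cross}), its consequence Proposition \ref{propchar}, and the use of the representation (\ref{rep}) in place of the recursive covariance equations of \cite{ST}.

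Section \ref{secback} sets up the model. Section \ref{secvar} proves the three second-order theorems of \cite{ST}. Outside the stationary case their hypotheses need a correction, which is explained in Remark \ref{remhyp}. Section \ref{secclt} proves the limit theorem. It depends on Section \ref{secback} only.

\section{Background Material}\label{secback}

\subsection{The Cell Division Process}

Let $\Lambda$ be a locally finite measure on the lines of the plane. Write $[A]$ for the set of lines meeting $A$, and put $\lambda(A)=\Lambda([A])$. We assume throughout that
\begin{equation}\label{reg}
\lambda(\{x\})=0\qquad\text{for all }x\in\R^2 .
\end{equation}
This is automatic if $\Lambda$ is translation invariant. Under (\ref{reg}) the measure $\Lambda$ has no atoms, so almost every line meets a given segment, ray or line $e$ in at most one point. Hence $\lambda_e(B)=\lambda(e\cap B)$ defines an atomless measure on $e$.

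Fix a compact convex window $W$ with interior points, and set
\[
m=\lambda(W),\qquad b=\int_{[W]}\lambda(L\cap W)\,\Lambda(dL).
\]
At time $0$ the only cell is $W$. Each cell $c$, independently of the others, is split along the chord $L\cap c$ at rate $\Lambda(dL)$, $L\in[c]$. These chords are the \emph{maximal edges}, or simply edges. (A line that only touches $W$ is recorded as a one-point edge and changes no cell. For translation invariant $\Lambda$ such lines form a null set.) Let $Y_s$ be the union of the edges born up to time $s$. For a bounded measurable function $\phi$ of a segment, let $\Sigma_\phi(s)$ be its sum over these edges, and let $\bar\Sigma_\phi=\Sigma_\phi-\E\Sigma_\phi$. Thus $\Sigma_1$ is the edge count and $\Sigma_\lambda$ is the total length as measured by $\Lambda$.

\subsection{Compensated Sums over Edges}

At time $s$ new edges appear according to the rate measure $Q_s$ given by
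\[
Q_s(\phi)=\int_{[W]}\ \sum_{c:\ L\cap c\neq\emptyset}\phi(L\cap c)\,\Lambda(dL),
\]
where $c$ runs through the current cells. Each cell splits at rate at most $m$. Comparison with a Yule process therefore excludes explosion and gives $\E Q_s(1)\le m\exp(ms)$. For a bounded predictable integrand $H_s(e)$ put
\[
\N_t(H)=\sum_{e\text{ born at }s\le t}H_s(e)-\int_0^tQ_s(H_s)\,ds .
\]
We use the standard fact \cite[Theorems II.1.8 and II.1.33]{JS} that such compensated sums are centered square-integrable martingales, with
\begin{equation}\label{iso}
\E\big[\N_t(H)\N_t(H')\big]=\E\int_0^tQ_s(H_sH'_s)\,ds .
\end{equation}

By (\ref{reg}), almost every line avoids the finitely many endpoints of the existing edges. The cells divide its chord in $W$ into pieces whose $\lambda$-values add up to that of the chord. The number of pieces is one more than the number of edges crossed. Thus
\begin{equation}\label{drift}
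Q_s(\lambda)=b,\qquad Q_s(1)=m+\Sigma_\lambda(s).
\end{equation}

\begin{proposition}\label{proprep}
Let $\phi,\psi$ be bounded and measurable. If $Q_s(\psi)$ and $Q_s(\phi)-\Sigma_\psi(s)$ are deterministic constants, then $\bar\Sigma_\psi(t)=\N_t(\psi)$ and
\begin{equation}\label{rep}
\bar\Sigma_\phi(t)=\N_t(\phi)+\int_0^t\N_s(\psi)\,ds=\N_t(H),\qquad H_s=\phi+(t-s)\psi .
\end{equation}
\end{proposition}

\paragraph*{Proof.}
Subtract the mean in $\Sigma_\psi(t)=\N_t(\psi)+\int_0^tQ_s(\psi)\,ds$, and then do the same for $\phi$. The last equality in (\ref{rep}) is Fubini's theorem, applied to each path.\hfill$\Box$

\medskip
In particular $M_t:=\bar\Sigma_\lambda(t)=\Sigma_\lambda(t)-bt=\N_t(\lambda)$ is a martingale, and
\begin{equation}\label{count}
\bar\Sigma_1(t)=\N_t(1)+\int_0^tM_s\,ds,\qquad \E Q_s(1)=m+sb .
\end{equation}

\subsection{Mean Values for Uncut Segments}

Let $K$ be a finite union of closed subsegments of a chord of $W$, and let $U_s(K)=\one[K\cap Y_s=\emptyset]$. If $U_s(K)=1$, then almost every line in $[K]$ meets $K$ in a single point, and that point belongs to exactly one cell. Consequently
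\begin{equation}\label{rate}
Q_s(\{e:e\cap K\ne\emptyset\})=\lambda(K)\qquad\text{whenever }U_s(K)=1 .
\end{equation}
The sum of $U_{s-}(K)\one[e\cap K\neq\emptyset]$ over all births up to time $t$ equals $1-U_t(K)$. Taking means gives $1-\E U_t(K)=\lambda(K)\int_0^t\E U_s(K)\,ds$, so
\begin{equation}\label{void}
\E U_t(K)=\exp(-t\lambda(K)).
\end{equation}

Define a measure $\mu$ on segments by
\[
\int F\,d\mu=\iiint F(\overline{xy})\,\lambda_L(dx)\,\lambda_L(dy)\,\Lambda(dL).
\]
Its restriction $\mu_W$ to segments contained in $W$ has mass at most $m^3$. Up to null sets, two points of a chord lie in the same piece exactly when the segment between them is uncut. Hence
\begin{equation}\label{square}
Q_s(\lambda^2)=\int U_s(a)\,\mu_W(da).
\end{equation}
By (\ref{iso}), (\ref{void}) and (\ref{square}),
\begin{equation}\label{v}
v(t):=\Var M_t=\E\int_0^tQ_s(\lambda^2)\,ds=\int w_t\,d\mu_W,
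\quad\text{where } w_t(a)=\int_0^t\exp(-s\lambda(a))\,ds .
\end{equation}

\section{Second Order Theory}\label{secvar}

\subsection{Variances of Length and Edge Count}

By (\ref{rep}), the variables $\bar\Sigma_\lambda(t)$ and $\bar\Sigma_1(t)$ are compensated sums with integrands $\lambda$ and $1+(t-s)\lambda$. Multiply these out in (\ref{iso}), and insert the means of $Q_s(1)$, $Q_s(\lambda)$ and $Q_s(\lambda^2)$ found above. Since $\int_0^t(m+sb+2(t-s)b)\,ds=tm+\frac32t^2b$, we obtain the following.

\begin{theorem}\label{thmvar}
Put $J_n(t)=\int\!\int_0^t(t-s)^n\exp(-s\lambda(a))\,ds\,\mu_W(da)$. Then
\begin{gather*}
\Var\Sigma_\lambda(t)=J_0(t),\qquad \Cov(\Sigma_\lambda(t),\Sigma_1(t))=tb+J_1(t),\\
\Var\Sigma_1(t)=tm+\tfrac32t^2b+J_2(t).
\end{gather*}
\end{theorem}
This is \cite[Theorem 1]{ST}, because Taylor's formula gives
\[
\int_0^t(t-s)^n\exp(-sx)\,ds=\frac{n!}{(-x)^{n+1}}\sum_{k>n}\frac{(-tx)^k}{k!}.
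\]

\subsection{Vertex and Edge-Vertex Correlations}

Let $\mathcal V_t$ and $\mathcal E_t$ be the vertex process and the Euclidean length measure of the whole-plane tessellation, whose restriction to each window is distributed as above \cite{NW}. We test them against bounded measurable functions $f,g$ of bounded support, and choose $W$ with both supports in its interior. For a segment, ray or line $e$, let $\ell_e$ be length measure on $e$, and let $\Delta_e$ put unit mass on each of its endpoints. Almost surely each interior vertex is an endpoint of exactly one edge. So $\mathcal V_t(f)$ and $\mathcal E_t(g)$ are the sums of $\Delta_e(f)$ and $\ell_e(g)$ over the edges.

The functionals $\lambda_e(f)$ and $\ell_e(g)$ are additive along a chord, so their $Q_s$-integrals are deterministic constants. Each point where a generic line crosses $Y_s$ is an endpoint of two pieces, so
\begin{equation}\label{driftV}
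Q_s(\Delta_\cdot(f))=\Sigma_{2\lambda_\cdot(f)}(s).
\end{equation}
By Proposition \ref{proprep}, the centered versions of $\mathcal V_t(f)$ and $\mathcal E_t(g)$ are therefore compensated sums with integrands $k^e_{t-s}(f)$ and $\ell_e(g)$, where
\[
k^e_r=\Delta_e+2r\lambda_e .
\]

To apply (\ref{iso}) we need the mean of $Q_s$. R\'enyi's theorem \cite[Theorem 2.3.II]{DVJ} says that a simple point process on the line is Poisson with a given atomless, locally finite intensity if it has the corresponding void probabilities on finite unions of intervals. By (\ref{void}), $Y_s\cap L$ is thus distributed as the trace on $W$ of a Poisson process on $L$ with intensity $s\lambda_L$. That process divides $L$ into intervals with two, one or no endpoints. By the Mecke formula \cite[Theorem 4.4]{LP}, each endpoint $x$ contributes a factor $s\lambda_L(dx)$ to the intensity of such intervals $e$. The absence of further points contributes $\exp(-s\lambda(e))$, which is read as $0$ if $\lambda(e)=\infty$.

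Let $L_x^\pm$ be the two rays of $L$ starting at $x$, and put
\[
\mu'=\iint(\delta_{L_x^+}+\delta_{L_x^-})\,\lambda_L(dx)\,\Lambda(dL),\qquad
\nu_s(de)=\exp(-s\lambda(e))\Big(\frac{s^2}2\,\mu+s\,\mu'+\Lambda\Big)(de).
\]
The factor $\frac12$ is there because $\mu$ counts ordered pairs of endpoints. Integration over $L$ gives $\E Q_s(\phi)=\int\phi\,d\nu_s$ for $s>0$ and every bounded measurable $\phi$ with $\phi(e)=\phi(e\cap W)$ and $\phi(\emptyset)=0$. Products of our integrands are of this kind, so (\ref{iso}) yields (\ref{general}) below.

Suppose in addition that
\begin{equation}\label{rays}
\lambda(e)=\infty\qquad\text{for $\mu'$-almost every ray }e .
\end{equation}
This holds for translation invariant $\Lambda$, since $\lambda_L$ is then a multiple of length. Under (\ref{rays}), rays have no $\nu_s$-mass. Moreover, almost every line has either $\lambda(L)=\infty$, or $\lambda(L)=0$ and hence $k_r^L=0$. Only the $\mu$-term remains, and expanding the products completes the proof of the next result.

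\begin{theorem}\label{thmcov}
The covariance measure of $\mathcal V_t$ and its cross-covariance measure with $\mathcal E_t$ are
\begin{equation}\label{general}
\begin{aligned}
\Cov(\mathcal V_t)&=\int_0^t\!\!\int k^e_{t-s}\otimes k^e_{t-s}\;\nu_s(de)\,ds,\\
\Cov(\mathcal V_t,\mathcal E_t)&=\int_0^t\!\!\int k^e_{t-s}\otimes\ell_e\;\nu_s(de)\,ds .
\end{aligned}
\end{equation}
Write $\mathcal I^n(e)=\frac1{(n-1)!}\int_0^t(t-s)^{n-1}s^2\exp(-s\lambda(e))\,ds$. If (\ref{rays}) holds, then
\begin{align*}
\Cov(\mathcal V_t)&=\int\Big[\tfrac12\mathcal I^1(e)\,\Delta_e\otimes\Delta_e
+\mathcal I^2(e)\,(\Delta_e\otimes\lambda_e+\lambda_e\otimes\Delta_e)\\
&\hspace{5.5cm}+4\,\mathcal I^3(e)\,\lambda_e\otimes\lambda_e\Big]\mu(de),\\
\Cov(\mathcal V_t,\mathcal E_t)&=\int\Big[\tfrac12\mathcal I^1(e)\,\Delta_e\otimes\ell_e+\mathcal I^2(e)\,\lambda_e\otimes\ell_e\Big]\mu(de).
\end{align*}
\end{theorem}
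The last two formulas are Theorems 2 and 3 of \cite{ST}. The measure $k^e_{t-s}$ records the endpoints of an edge born at time $s$, together with the expected vertices that arrive on its two sides by time $t$. The three terms of the vertex covariance come from squaring this one measure.

\begin{remark}\label{remhyp}\rm
In \cite{ST} these formulas are stated for all locally finite atomless $\Lambda$. Conditions (\ref{reg}) and (\ref{rays}) are used there tacitly, and neither can be dropped.

For (\ref{reg}), let $\Lambda$ be the uniform probability on the lines through the center of a disc $W$. Every edge contains the center, so $\Sigma_\lambda=\Sigma_1$. Yet the first two formulas of \cite[Theorem 1]{ST} give the different values $1-\exp(-t)$ and $2t-1+\exp(-t)$.

If (\ref{reg}) holds and (\ref{rays}) fails, the rays in (\ref{general}) add a strictly positive amount to $\Var\mathcal V_t(B)$ for large discs $B$, and the lines add a non-negative amount. The formula with segments alone is then false. An example is the motion invariant measure restricted to the lines meeting a fixed disc.
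\end{remark}

\section{Central Limit Theory}\label{secclt}

Let $\Lambda$ be translation invariant. We run the construction in $RW$, $R\ge3$, and mark its sums by a superscript $R$. Put $\delta=1/\log R$ and $B_R=R\sqrt{\log R}$, and define
\[
\mathcal L^R_t=\frac{\bar\Sigma^R_\lambda(t+\delta)}{B_R},\qquad
\mathcal C^R_t=\frac{\bar\Sigma^R_1(t+\delta)}{B_R},\qquad t\in[0,1].
\]
The following is Theorem 4 of \cite{ST}.

\begin{theorem}\label{thmclt}
As $R\to\infty$, the process $(\mathcal L^R_t,\mathcal C^R_t)_{t\in[0,1]}$ converges in law to $(\xi,t\xi)_{t\in[0,1]}$ in $\mathcal D([0,1];\R^2)$ with the $J_1$-topology. Here $\xi$ is centered Gaussian with variance
\[
2b=2\int_{[W]}\lambda(L\cap W)\,\Lambda(dL).
\]
\end{theorem}

By \cite[Theorem 4.4.1]{SW}, $\Lambda$ is the image of $\rho(du)\,dp$ under $(u,p)\mapsto\R u+pu^\perp$. Here $\rho$ is a finite measure on the unit circle, $p\in\R$, and $u^\perp$ is $u$ turned by a right angle. On a line of direction $u$ we then have $\lambda_L=h(u)\ell_L$, with the bounded function $h(u)=\int|\det(u,u')|\,\rho(du')$. Thus
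\begin{equation}\label{b}
b=\Area(W)\int h\,d\rho .
\end{equation}
For exponential lengths of rate $h$, the ratio of the second moment to the first is $2/h$. Hence $2b$ is the constant $V(\Lambda[\cdot],W)$ of \cite{ST}; compare \cite[Eq.~(9)]{STlimit}. For the motion invariant measure $\Lambda_{iso}$ of unit density it equals $\frac4\pi\Area(W)$.

The displayed definition of $\mathcal L$ in \cite{ST} has $\Lambda_{iso}[\cdot]$ in place of $\lambda=\Lambda[\cdot]$. This is a misprint: the variance and the proof there refer to $\Lambda[\cdot]$, and for $\Lambda=2\Lambda_{iso}$ the literal definition would give the limit $(\xi/2,t\xi)$.

The Gaussian law comes from the following bound, for which translation invariance is not needed.

\begin{proposition}\label{propchar}
For every locally finite $\Lambda$ satisfying (\ref{reg}), every window $W$, every $t>0$ and every real $\theta$ with $|\theta|m\le1$,
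\[
\Big|\E\exp(i\theta M_t)-\exp\big(-\tfrac12\theta^2v(t)\big)\Big|\le3|\theta|^3\,m\,v(t).
\]
\end{proposition}

\paragraph*{Proof.}
We first show that every segment $e\subset W$ satisfies
\begin{equation}\label{cross}
\int\frac{\one[a\cap e\ne\emptyset]}{\lambda(a)}\,\mu_W(da)\le2m\,\lambda(e).
\end{equation}
Almost every $L\in[e]$ meets $e$ in a single point $p$. This point divides $L\cap W$ into two parts of $\lambda_L$-masses $\alpha$ and $\beta$, with $\alpha+\beta\le m$. Since $\lambda_L$ is atomless, the map $q\mapsto\lambda(\overline{pq})$ carries its restrictions to the two parts to Lebesgue measure on $[0,\alpha]$ and $[0,\beta]$. A segment of $L$ meets $e$ exactly when $p$ lies between its endpoints. So $L$ contributes
\[
2\int_0^\alpha\!\!\int_0^\beta\frac{dy\,dx}{x+y}\le\int_0^\alpha\!\!\int_0^\beta\frac{dy\,dx}{\sqrt{xy}}=4\sqrt{\alpha\beta}\le2m ,
\]
and integration over $L\in[e]$ gives (\ref{cross}).

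For $0\le s\le t$ define
\[
G_s=\int U_s(a)\,w_{t-s}(a)\,\mu_W(da),\qquad Z_s=\exp\big(i\theta M_s-\tfrac12\theta^2G_s\big).
\]
Then $|Z_s|\le1$, $G_t=0$, and $G_0=v(t)$ by (\ref{v}). We must therefore estimate $\E Z_t-Z_0$.

An edge $e$ born at time $s$ raises $M$ by $\lambda(e)$ and lowers $G$ by the predictable amount
\[
D_s(e)=\int U_{s-}(a)\,\one[a\cap e\neq\emptyset]\,w_{t-s}(a)\,\mu_W(da).
\]
As $w_{t-s}\le1/\lambda$, inequality (\ref{cross}) gives $0\le D_s(e)\le2m\lambda(e)$. The birth multiplies $Z$ by $\exp z_s(e)$, where
\[
z_s(e)=i\theta\lambda(e)+\tfrac12\theta^2D_s(e).
\]
Between births, $M'_s=-Q_s(\lambda)$. Since $\partial_rw_r=1-\lambda w_r$, equations (\ref{rate}) and (\ref{square}) also give
\[
G'_s=\int U_s\,(\lambda w_{t-s}-1)\,d\mu_W=Q_s(D_s)-Q_s(\lambda^2).
\]
Thus $Z'_s=Z_s\,Q_s(\frac12\theta^2\lambda^2-z_s)$ between births. We add the jumps and compensate the bounded predictable integrand $Z_{s-}(\exp z_s-1)$, which yields
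\begin{equation}\label{interp}
\E Z_t-Z_0=\E\int_0^tZ_s\,Q_s\big(\exp z_s-1-z_s+\tfrac12\theta^2\lambda^2\big)\,ds .
\end{equation}

By the bound on $D_s$, we can write $z=z_s(e)=\theta\lambda(e)(i+\varepsilon)$ with $\varepsilon$ real and $|\varepsilon|\le|\theta|m\le1$. Since $\lambda(e)\le m$, we have $\operatorname{Re}z\le1$ and $|z|\le\sqrt2\,|\theta|\lambda(e)$. Taylor's formula now gives
\begin{align*}
\big|\exp z-1-z+\tfrac12\theta^2\lambda(e)^2\big|
&\le\tfrac12|z|^3+\tfrac12\theta^2\lambda(e)^2\,|2i\varepsilon+\varepsilon^2|\\
&\le\big(\sqrt2+\tfrac32\big)|\theta|^3m\,\lambda(e)^2\le3|\theta|^3m\,\lambda(e)^2 .
\end{align*}
Insert this in (\ref{interp}), and use $|Z_s|\le1$ and $\E\int_0^tQ_s(\lambda^2)\,ds=v(t)$.\hfill$\Box$

\paragraph*{Proof of Theorem \ref{thmclt}.}
In this proof $M$, $\N$ and $v_R$ refer to the window $RW$, whose constants are $Rm$ and $R^2b$.

\emph{The variance.} Let $d_W$ be the diameter of $W$ and $\gamma_u(r)=\Area(W\cap(W-ru))$. This function is at most $\Area(W)$, tends to $\Area(W)$ as $r\downarrow0$, and vanishes for $r>d_W$. Parametrize a segment by its endpoints $x$ and $x+ru$, with $x\in\R^2$ and $r>0$. Then $\mu$ is the image of $2h(u)^2\,dx\,dr\,\rho(du)$. After rescaling $x$ and $r$ by $R$, formula (\ref{v}) reads
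\[
v_R(t)=2R^2\int h(u)\int_0^{d_W}\gamma_u(r)\big(1-\exp(-tRh(u)r)\big)\frac{dr}r\,\rho(du).
\]
The substitution $r=d_WR^{-y}$ turns this into
\[
\frac{v_R(t)}{B_R^2}=2\int h(u)\int_0^\infty\gamma_u(d_WR^{-y})\big(1-\exp(-t\,h(u)\,d_WR^{1-y})\big)\,dy\,\rho(du).
\]
Take $t=2$ or $t=\delta=1/\log R$. If $h(u)>0$, the inner integrand tends to $\Area(W)$ for $0<y<1$ and to $0$ for $y>1$. It is bounded by a constant times $\min(1,3^{1-y})$. Dominated convergence and (\ref{b}) give
\begin{equation}\label{asymp}
v_R(\delta)/B_R^2\to2b,\qquad v_R(2)/B_R^2\to2b .
\end{equation}

\emph{The Gaussian limit.} Put $\xi_R=M_\delta/B_R$ and fix $x\in\R$. Since $Rm/B_R\to0$, Proposition \ref{propchar} applies with $\theta=x/B_R$ for all large $R$. It gives
\[
\Big|\E\exp(ix\xi_R)-\exp\Big(-\frac{x^2v_R(\delta)}{2B_R^2}\Big)\Big|\le\frac{3|x|^3m}{\sqrt{\log R}}\cdot\frac{v_R(\delta)}{B_R^2}.
\]
By (\ref{asymp}) and L\'evy's continuity theorem, $\xi_R$ converges in law to $\xi$.

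\emph{The paths.} Let
\[
S_1=\sup_{\delta\le s\le2}|M_s-M_\delta|,\qquad S_2=\sup_{s\le2}|\N_s(1)|,\qquad S_3=\int_0^\delta|M_s|\,ds .
\]
By Doob's $L^2$-inequality, (\ref{iso}), (\ref{count}) and the Cauchy--Schwarz inequality,
\[
\E S_1^2\le4\big(v_R(2)-v_R(\delta)\big),\qquad \E S_2^2\le8(Rm+R^2b),\qquad \E S_3\le\delta\sqrt{v_R(\delta)} .
\]
In view of (\ref{asymp}), each $S_j/B_R$ tends to $0$ in probability. The first identity in (\ref{count}) shows that
\[
\sup_{t\in[0,1]}|\mathcal C^R_t-t\xi_R|\le\frac{S_1+S_2+S_3}{B_R},
\qquad\text{while}\qquad
\sup_{t\in[0,1]}|\mathcal L^R_t-\xi_R|\le\frac{S_1}{B_R}.
\]
The map $x\mapsto(x,tx)_{t\in[0,1]}$ is continuous, and the uniform distance dominates the Skorokhod distance. The theorem follows.\hfill$\Box$

\begin{remark}\rm
Proposition \ref{propchar} also gives a non-stationary limit theorem. Along any sequence of windows, times and locally finite driving measures satisfying (\ref{reg}) for which $m^2/v(t)\to0$, the variable $M_t/\sqrt{v(t)}$ is asymptotically standard normal.
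\end{remark}

\end{document}
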